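\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}

\begin{document}

\title[The index of flux vacua]{An exact formula for the index of flux vacua}
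\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ashok and Douglas introduced the signed number of supersymmetric flux vacua on a family of Calabi--Yau threefolds and estimated it by treating the fluxes as continuous. Using a Borcherds lift, we compute this index exactly, for every tadpole and on the whole moduli space, for one-parameter families with large complex structure and conifold points. For the mirror quintic, the index at a prime tadpole is a cubic polynomial plus a combination of class numbers of imaginary quadratic fields. In particular, its generating series is not quasimodular.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{AD}, Ashok and Douglas pose the problem of counting the supersymmetric flux vacua of type IIB string theory. It can be stated in terms of Hodge theory. Let $Y_s$, $s\in B$, be a family of Calabi--Yau threefolds. A flux is a pair $\alpha,\beta\in H^3(Y_s,\Z)$, and its tadpole is the intersection number $N=\langle\alpha,\beta\rangle$. A vacuum is a point $s\in B$ together with a flux and a point $\tau$ in the upper half plane $\h$ such that
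\begin{equation}\label{vac}
\alpha-\tau\beta\in H^{2,1}(Y_s)\oplus H^{0,3}(Y_s).
\end{equation}
The group $\SL_2(\Z)$ acts on the triples $(\alpha,\beta,\tau)$. The \emph{index} $I(N)$ is the number of classes of vacua of tadpole $N$, each counted with the sign of the Jacobian of \eqref{vac}; see Definition~\ref{def:index}.

Ashok and Douglas, and then Denef and Douglas \cite{DD}, replace the sum over the fluxes by an integral. For $h^{2,1}=1$ their approximation reads, in our normalization,
\begin{equation}\label{ADformula}
\sum_{N\le L}I(N)\approx\frac{\pi^4}{36}\,\chi\,L^4,\qquad \chi=\int_Bc_1(H^{2,1}\oplus H^{0,3}).
\end{equation}
Asymptotic formulas on compact parts of $B$ were proved by Douglas, Shiffman and Zelditch \cite{DSZ}. On all of $B$, Bakker, Grimm, Schnell and Tsimerman \cite{BGST} showed that the vacua of given tadpole form finitely many connected components. For the mirror octic, Plauschinn and Schlechter \cite{PS} enumerated the vacua with $N\le10$ numerically. As far as we know, the index has not been evaluated exactly for any family of threefolds with maximally unipotent monodromy.

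There is a good reason to expect such an evaluation. Condition \eqref{vac} defines a special cycle in the sense of Kudla and Millson \cite{KM}, and a connection between flux vacua and automorphic forms was suggested by Kachru and Tripathy \cite{KT}. The relevant cycles parametrize abelian varieties containing an elliptic curve. Their generating series are known to be modular or quasimodular by work of Lian \cite{Lian}, Greer and Lian \cite{GL}, and Garc\'ia, Greer and Iribar L\'opez \cite{GGI}. However, the map from $B$ to the moduli space of abelian varieties is given by the Weil intermediate Jacobian. It is not holomorphic and $B$ is not compact, so these results do not determine $I(N)$.

\smallskip

In this paper we determine $I(N)$ for all $N$ when $h^{2,1}=1$ and the cusps of $B$ are large complex structure points or conifold points. The general formula is Theorem~\ref{MAIN}. We realize the vacua as the zeros of a regularized theta lift along $B$ and compute the winding of this lift at the cusps.

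We describe the result for the mirror quintic. Write $\sigma_r(N)=\sum_{d\mid N}d^r$, with $\sigma_r(x)=0$ if $x$ is not a positive integer. Put $\psi(x)=x-\lceil x\rceil+\frac12$ and
\begin{equation}\label{Squintic}
S(d)=\sum_{j=1}^{d}\psi\Bigl(-\frac{5j^2}{2d}+\frac j2+\frac d{12}\Bigr).
\end{equation}
The periods at the conifold point define a point on an elliptic curve, and we let $n\le\infty$ be its order. We show in section~\ref{sec:ex} that $n>6$, and that $n=\infty$ unless a certain quotient of hypergeometric series is rational.

\begin{theorem}\label{thm:quintic}
For the mirror quintic and every $N\ge1$ we have
\[
I(N)=\frac{37}{6}\sigma_3(N)-N\sigma_1(N)-2\sum_{d\mid N}\frac Nd\,S(d)+2\sigma_1(N/n).
\]
\end{theorem}

The values for $N=1,\dots,6$ are $6,\,52,\,162,\,428,\,752,\,1486$. Here $\chi=\frac15$, so \eqref{ADformula} accounts only for $2\sigma_3(N)$. Everything else comes from the two cusps. The sums $S(d)$ are of arithmetic nature. Let $h(D)$ be the class number of discriminant $D$, and for a prime $p>5$ put
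\[
\mathbf h(p)=\begin{cases}
\bigl(1+\leg3p\bigr)h(-4p)+\leg3p\bigl(1+\leg2p\bigr)h(-3p),&p\equiv1\ (4),\\[4pt]
\leg3p h(-12p)-\bigl(1-\leg2p\bigr)\bigl(1-\leg3p\bigr)h(-p),&p\equiv3\ (4).
\end{cases}
\]

\begin{theorem}\label{thm:prime}
For the mirror quintic and every prime $p>5$ with $p\ne n$ we have
\[
I(p)=\frac{37p^3-6p^2-p+42}{6}+\frac12\leg{-10}{p}\mathbf h(p).
\]
\end{theorem}

This also decides whether the index is modular.

\begin{theorem}\label{thm:notmod}
For the mirror quintic, the numbers $I(N)$, $N\ge1$, are not the Fourier coefficients of a finite sum of quasimodular forms of integral weights for any group $\Gamma_1(M)$.
\end{theorem}

The failure is due entirely to the large complex structure point. All terms in Theorem~\ref{thm:quintic} other than the one involving $S$ are coefficients of quasimodular forms.

\section{Preliminaries}

Let $B$ be a compact Riemann surface with finitely many points, the cusps, removed. We also allow $B$ to be the orbifold quotient of such a surface by a finite group. Let $V_\Z$ be a local system on $B$, free of rank $4$, with a unimodular symplectic form $\langle\,,\rangle$. We assume that it underlies a polarized variation of Hodge structure of weight $3$ in which each $V^{p,3-p}$, $0\le p\le3$, has rank one. We put
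\[
W=V^{2,1}\oplus V^{0,3},
\]
and fix the sign of the form so that $-i\langle w,\bar w\rangle>0$ for $0\ne w\in W$. We write $e(x)=e^{2\pi ix}$.

In a symplectic basis, a vector is a pair $(A,X)\in\C^2\times\C^2$, and $\langle(A,X),(A',X')\rangle=A\cdot X'-X\cdot A'$. The positive Lagrangian subspaces are the graphs $\{(\Omega X,X)\}$ of the points
\[
\Omega=\begin{pmatrix}\tau_1&z\\z&\tau_2\end{pmatrix}
\]
of the Siegel upper half space $\h_2$. Hence $s\mapsto W_s$ defines a real analytic map
\[
\varphi:B\longrightarrow\Symp_4(\Z)\backslash\h_2.
\]
On $\h_2$ we use the real coordinates $u,v,y_1,y_2$ given by
\begin{equation}\label{coords}
z=u\tau_1+v,\qquad y_1=\im\tau_1,\qquad y_2=\im\tau_2-u^2y_1.
\end{equation}

The Chern connection of the tautological bundle on $\h_2$ is the orthogonal projection of the flat connection, and the same holds for the Hodge bundles on $B$. By Griffiths transversality, the flat connection has no component between $V^{2,1}$ and $V^{0,3}$. The connection pulled back by $\varphi$ is therefore the sum of the Chern connections of these two line bundles. We set
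\[
\chi=\int_Bc_1(W)=\int_Bc_1(V^{2,1})-\int_Bc_1(V^{3,0}).
\]
The last two integrals converge and are the parabolic degrees of the Hodge bundles; see \cite{EKMZ}.

An $\SL_2(\Z)$-class of fluxes of tadpole $N\ge1$ is the same as a sublattice $\Lambda=\Z\alpha+\Z\beta$ of $V_\Z$ with $\langle\alpha,\beta\rangle=N$. We call $N$ the degree of $\Lambda$. For $G=\alpha-\tau\beta$ we have $-i\langle G,\bar G\rangle=2N\im\tau$. So the points $\tau\in\h$ correspond to the positive lines $\ell=\C G$ in $\Lambda_\C$.

\begin{definition}\label{def:index}
The triples $(s,\Lambda,\ell)$ with $\Lambda\subset V_{\Z,s}$ of degree $N$ form a complex surface. The projection $\ell\to V_\C/W_s$ is a smooth section of a complex vector bundle of rank $2$ on it, and its zeros are the \emph{vacua} of tadpole $N$. If the set of vacua is compact, the \emph{index} $I(N)$ is the signed number of zeros of a generic compactly supported perturbation of this section. For an orbifold we count on a finite smooth cover and divide by its degree.
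\end{definition}

No nondegeneracy of the vacua is assumed. In \cite{AD,DD} the equations are written as the vanishing of the two covariant derivatives of a superpotential. One of them is linear and the other antilinear in $G$ modulo $W$, so their Jacobian has the opposite sign to ours. Also, $\pm(\alpha,\beta)$ are counted separately there.

To compute $\Omega$ we use prepotentials. Suppose that $V^{3,0}$ is locally spanned by
\[
\Pi=(\partial_1\calF,\partial_2\calF,X_1,X_2),
\]
where $\calF(X_1,X_2)$ is homogeneous of degree $2$ and $(X_1:X_2)$ is a local coordinate. The following formula is standard in special geometry.

\begin{lemma}\label{lem:period}
Let $K$ be the Hessian matrix of $\calF$ and $J=\im K$. Then
\[
\Omega=K-2i\,\frac{(J\bar X)(J\bar X)^t}{\bar X^tJ\bar X}.
\]
\end{lemma}

\begin{proof}
The space $V^{3,0}\oplus V^{2,1}$ is spanned by $\Pi=(KX,X)$ and its derivative, so it is the graph of $K$. Since $\langle(Kc,c),\bar\Pi\rangle=2i\,c^tJ\bar X$, the line $V^{2,1}$ is cut out by $c^tJ\bar X=0$. The line $V^{0,3}$ is spanned by $(\bar K\bar X,\bar X)$. As $W$ is a graph, $\bar X^tJ\bar X\ne0$. The stated matrix sends the vectors $c$ above to $Kc$, and $\bar X$ to $\bar K\bar X$.
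\end{proof}

We consider two kinds of cusps. In both cases the normal form refers to a suitable integral symplectic basis.

\begin{definition}\label{def:lcs}
A cusp $P$ is a \emph{large complex structure point} if $X=(t,1)$, where $e(t)$ is a local coordinate at $P$, and
\[
\calF(t,1)=-\frac\kappa6t^3+\frac a2t^2+bt+\frac\xi2+\calF_0(e(t)).
\]
Here $\kappa>0$, $a,b\in\R$, $\im\xi\ne0$, and $\calF_0$ is holomorphic with $\calF_0(0)=0$. We put
\[
S_P(d)=\sum_{j=1}^d\psi_P\Bigl(-\frac{\kappa j^2}{2d}+aj+bd\Bigr),
\]
where $\psi_P(x)=\{x\}-\frac12$ for $x\notin\Z$ and $\psi_P(x)=-\frac12\sgn\im\xi$ for $x\in\Z$.
\end{definition}

In mirror symmetry, $\kappa$ is the degree of the mirror threefold and $\xi$ is its Euler number times $\zeta(3)/(2\pi i)^3$.

\begin{definition}\label{def:con}
A cusp $P$ is a \emph{conifold point} if $X=(1,w)$, where $w$ is a local coordinate at $P$, and
\[
\calF(1,w)=\frac{m}{4\pi i}\,w^2\log w+\calF_0(w).
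\]
Here $m\ge1$ is an integer and $\calF_0$ is holomorphic with $\im\calF_0(0)<0$. The vector $\Pi$ has a limit $(A_1,A_2,1,0)$ at $P$. We let $n\le\infty$ be the order of $A_2$ in $\C/(\Z+\Z A_1)$.
\end{definition}

\section{A Siegel modular form of weight $10\sigma_3(N)$}

\subsection{The Divisor}For $\Lambda\subset\Z^4$ of degree $N$, let $D_\Lambda$ be the set of $W\in\h_2$ with $W\cap\Lambda_\C\neq0$. This is a smooth divisor, isomorphic to $\h\times\h$. We put
\[
Z(N)=\sum_{\deg\Lambda=N}D_\Lambda.
\]

We express $Z(N)$ through Humbert surfaces, following Kani \cite{Kani}. Let $\theta\in\bigwedge^2\Z^4$ be dual to the symplectic form. The wedge product is an even bilinear form on $\bigwedge^2\Z^4$ with $\theta\cdot\theta=2$ and $\theta\cdot(\alpha\wedge\beta)=\langle\alpha,\beta\rangle$. A class $\lambda$ modulo $\Z\theta$ has the discriminant $\Delta(\lambda)=(\lambda\cdot\theta)^2-2\lambda\cdot\lambda$. If this is positive, $\lambda$ defines the divisor $\lambda^\perp=\{W:\lambda\cdot\bigwedge^2W=0\}$. Let
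\[
\calH(\Delta)=\sum_{\Delta(\lambda)=\Delta}\lambda^\perp,
\]
where $\lambda$ and $-\lambda$ are both counted. This sum is locally finite.

\begin{lemma}\label{lem:humbert}
We have $Z(N)=\sum_{d\mid N}\frac Nd\,\calH(d^2)$.
\end{lemma}

\begin{proof}
If $\Delta(\lambda)=d^2$ with $d>0$, then $\lambda\cdot\theta\equiv d\pmod2$. So the class has exactly one representative with $\lambda\cdot\theta=d$. It satisfies $\lambda\cdot\lambda=0$ and is therefore decomposable. Hence $\calH(d^2)$ is the sum of the $D_\Lambda$ over the saturated $\Lambda$ of degree dividing $d$. A saturated lattice of degree $d'\mid N$ has $\sigma_1(N/d')$ sublattices of degree $N$, and $\sigma_1(N/d')=\sum_{d'\mid d\mid N}N/d$.
\end{proof}

\begin{lemma}\label{lem:intersection}
If $\varphi^{-1}(Z(N))$ is compact, then the set of vacua of tadpole $N$ is compact, and $I(N)$ is the intersection number of $\varphi$ with $Z(N)$.
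\end{lemma}

\begin{proof}
Fix $\Lambda$. On $\h_2\times\h$ the section $G\bmod W$ is holomorphic. It is transverse to zero, since a symmetric $2\times2$ matrix can take any value on a given nonzero vector. For $W\in D_\Lambda$ the intersection $W\cap\Lambda_\C$ is a positive line, because $\Lambda_\C$ is not isotropic. So the zero locus is the graph of a holomorphic function $\tau(W)$ on $D_\Lambda$. As $Z(N)$ is locally finite, the first claim follows.

Locally, extend $\tau(W)$ holomorphically and choose a reduced equation $g$ of $D_\Lambda$. Then $G\bmod W$ differs from $(g(W),\tau-\tau(W))$ by an invertible complex matrix. Pass to a smooth cover of $B$ and perturb $\varphi$ on a compact set so that it is transverse to all $D_\Lambda$. The vacua then correspond to the zeros of the functions $g\circ\varphi$, with the same signs.
\end{proof}

\subsection{The Product Expansion}

Let $\eta$ be the Dedekind eta function and $\vartheta$ the odd Jacobi theta function. With $q=e(\tau)$, we have up to a constant
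\begin{equation}\label{triple}
\frac{\vartheta(\tau,z)}{\eta(\tau)}=q^{1/12}e(-z/2)\prod_{j\ge0}\bigl(1-q^je(z)\bigr)\prod_{j\ge1}\bigl(1-q^je(-z)\bigr).
\end{equation}
We recall Borcherds' lift \cite[Theorem 13.3]{Bo1} in the form given by Gritsenko and Nikulin \cite[Theorem 2.1]{GN}.

\begin{theorem}\label{thm:borcherds}
Let $\sum c(4j-r^2)e(j\tau+rz)$ be a weakly holomorphic Jacobi form of weight $0$ and index $1$ with integral coefficients. Put $C=\frac12\sum_{d>0}d^2c(-d^2)$ and
\[
\Psi^0(\Omega)=e(C\tau_2)\,\eta(\tau_1)^{c(0)}\prod_{d>0}\Bigl(\frac{\vartheta(\tau_1,dz)}{\eta(\tau_1)}\Bigr)^{c(-d^2)}.
\]
Then the product
\[
\Psi(\Omega)=\Psi^0(\Omega)\prod_{l\ge1}\prod_{j,r\in\Z}\bigl(1-e(j\tau_1+rz+l\tau_2)\bigr)^{c(4jl-r^2)}
\]
converges for $\im\Omega$ large. It continues to a meromorphic modular form of weight $c(0)/2$ for $\Symp_4(\Z)$, with a character of finite order and divisor $\frac12\sum_{\Delta>0}c(-\Delta)\calH(\Delta)$.
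\end{theorem}

The Kohnen plus space of weight $5/2$ and level $4$ contains no cusp forms. By \cite[Theorem 3.1]{Bo2}, the coefficients $c(-\Delta)$ with $\Delta>0$ can therefore be prescribed freely. We take
\[
c(-d^2)=2N/d\quad\text{for }d\mid N,\qquad c(-\Delta)=0\quad\text{for all other }\Delta>0.
\]
Pairing with Cohen's Eisenstein series \cite{Cohen} gives $\sum_{\Delta\ge0}c(-\Delta)H(2,\Delta)=0$, where
\[
H(2,0)=\frac1{120},\qquad H(2,d^2)=-\frac1{12}\sum_{r\mid d}\mu(r)\,r\,\sigma_3(d/r).
\]
It follows that $c(0)=20\sigma_3(N)$. By Lemma~\ref{lem:humbert}, the resulting form $\Psi$ has divisor $Z(N)$. Its weight $k$ and the exponent $C$ are
\begin{equation}\label{kC}
k=10\sigma_3(N),\qquad C=N\sigma_1(N);
\end{equation}
compare \cite{Lian}. The $c(D)$ are rational with bounded denominators. Strictly speaking, we should multiply them by an integer which makes them integral and the character trivial. All formulas below are linear in the $c(D)$, so we suppress this factor.

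\begin{lemma}\label{lem:approx}
Fix $N$ and $\delta>0$. In the region $y_1\ge\delta$ we have $\Psi/\Psi^0\to1$ uniformly as $y_2-N^2y_1/4\to\infty$.
\end{lemma}

\begin{proof}
For $l\ge1$ and $D=4jl-r^2$ we have
\[
\im(j\tau_1+rz+l\tau_2)=ly_2+\frac{Dy_1}{4l}+ly_1\Bigl(u+\frac r{2l}\Bigr)^2.
\]
The coefficient $c(D)$ vanishes for $D<-N^2$. For $D\ge0$ it is $O(e^{\gamma\sqrt D})$ with some $\gamma>0$, and
\[
\gamma\sqrt D\le\frac{\pi\delta D}{4l}+\frac{\gamma^2l}{\pi\delta}.
\]
Summing over $j$ and then over $r$, we obtain
\[
\sum_{l,j,r}|c(D)e(j\tau_1+rz+l\tau_2)|\ll\sum_{l\ge1}\exp\Bigl(-2\pi ly_2+\frac{\pi N^2y_1}2+\frac{\gamma^2l}{\pi\delta}\Bigr),
\]
which tends to $0$. So the product converges in this range, represents $\Psi/\Psi^0$ by analytic continuation, and tends to $1$.
\end{proof}

\section{The Index Formula}

\begin{theorem}\label{MAIN}
Assume that every cusp of $B$ is a large complex structure point or a conifold point, and denote the two sets of cusps by $\mathcal L$ and $\mathcal C$. Then for every $N\ge1$ the set of vacua of tadpole $N$ is compact, and
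\begin{align*}
I(N)={}&10\chi\,\sigma_3(N)+\sum_{P\in\mathcal L}\Bigl(\frac{5\kappa_P}6\sigma_3(N)-2\sum_{d\mid N}\frac Nd\,S_P(d)\Bigr)\\
&-\sum_{P\in\mathcal C}\bigl(m_PN\sigma_1(N)-2\sigma_1(N/n_P)\bigr).
\end{align*}
\end{theorem}

The three divisor sums are, up to constant factors, the coefficients of $E_4(\tau)$, $E_2'(\tau)$ and $E_2(n_P\tau)$. Since $|S_P(d)|\le d/2$, the theorem has the following consequence.

\begin{corollary}
If $\mathcal L$ is empty, the $I(N)$ are the Fourier coefficients of a sum of quasimodular forms of weights $4$ and $2$. In general,
\[
I(N)=10\Bigl(\chi+\sum_{P\in\mathcal L}\frac{\kappa_P}{12}\Bigr)\sigma_3(N)-\Bigl(\sum_{P\in\mathcal C}m_P\Bigr)N\sigma_1(N)+O(N^{1+\epsilon}).
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
We reduce the theorem to two local statements, which are proved in section~\ref{sec:boundary}.

The form $\Psi$ is a section of $(\det W)^k$ on $\h_2$, with squared norm proportional to $|\Psi|^2\det(\im\Omega)^k$. For the Chern connection $\nabla$, the invariant real $1$-form $\omega=\frac1{2\pi}\im(\nabla\Psi/\Psi)$ is thus
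\begin{equation}\label{omega}
\omega=\frac1{2\pi}\,d\arg\Psi-\frac k{4\pi}\,\omega_0,
\end{equation}
where $\omega_0=\tr\bigl((\im\Omega)^{-1}d\re\Omega\bigr)$. In the coordinates \eqref{coords},
\begin{equation}\label{omega0}
\omega_0=\frac{d\re\tau_1}{y_1}+\frac{d\re\tau_2-2u\,d\re z+u^2\,d\re\tau_1}{y_2}.
\end{equation}
For a cusp $P$, we let $\nu_P$ be the limit of the integrals of $\varphi^*\omega$ over small positively oriented circles around $P$.

\begin{proposition}\label{prop:con}
If $P$ is a conifold point, then $\Psi\circ\varphi$ has no zeros near $P$, and
\[
\nu_P=mN\sigma_1(N)-2\sigma_1(N/n).
\]
\end{proposition}

\begin{proposition}\label{prop:lcs}
If $P$ is a large complex structure point, then $\Psi\circ\varphi$ has no zeros near $P$, and
\[
\nu_P=-\frac{k\kappa}{12}+2\sum_{d\mid N}\frac Nd\,S_P(d).
\]
\end{proposition}

In particular $\varphi^{-1}(Z(N))$ is compact. By Lemma~\ref{lem:intersection}, $I(N)$ is the signed number of zeros of the smooth section $\Psi\circ\varphi$. Away from these zeros we have $d\varphi^*\omega=-k\,c_1(W)$. We apply Stokes' theorem to the complement of small discs around the cusps, after perturbing the section in the interior if necessary. In the limit we get
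\[
I(N)=k\chi-\sum_P\nu_P.
\]
The theorem now follows from the two propositions and \eqref{kC}.
\end{proof}

\section{Boundary Integrals}\label{sec:boundary}

By the \emph{winding} of a nonvanishing function along a path we mean the change of its argument divided by $2\pi$.

\begin{proof}[Proof of Proposition~\ref{prop:con}]
Put $L=-\frac m{2\pi}\log|w|$. The Hessian of $\calF$ has the entries
\[
K_{11}=A_1+O(w),\qquad K_{12}=A_2+O(w),\qquad K_{22}=\frac m{2\pi i}\log w+O(1).
\]
All three remainders are holomorphic at $w=0$, and $\im A_1<0$. We have
\[
J\bar X=(J_{11}+J_{12}\bar w,\ J_{12}+J_{22}\bar w),\qquad J_{22}=L+O(1).
\]
Lemma~\ref{lem:period} shows that
\[
\tau_1=\bar A_1,\qquad z=\bar A_2,\qquad \tau_2=\frac m{2\pi i}\log w+\text{const},
\]
up to single valued errors which are $O(|w|L)$ together with their derivatives in $\arg w$. Thus $y_1$ has a positive limit and $y_2\to\infty$. By \eqref{omega0} the integral of $\omega_0$ tends to $0$, and by Lemma~\ref{lem:approx} we may replace $\Psi$ by $\Psi^0$.

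The factor $e(C\tau_2)$ has winding $mC$. The factor $\eta(\tau_1)$ has a nonzero limit, and so does $\vartheta(\tau_1,dz)$ if $n\nmid d$. These factors do not contribute.

Suppose that $n\mid d$, and write $A_2=u_0A_1+v_0$ with $u_0,v_0\in\frac1d\Z$. Near the limit point, $\vartheta(\tau_1,dz)$ is a unit times $z-u_0\tau_1-v_0$. By Lemma~\ref{lem:period}, the latter equals
\[
(K_{12}-u_0K_{11}-v_0)-2i\,\frac{(J\bar X)_1}{\bar X^tJ\bar X}\bigl((J\bar X)_2-u_0(J\bar X)_1\bigr).
\]
The first bracket is $O(|w|)$, and hence so is its imaginary part $J_{12}-u_0J_{11}$. The fraction tends to $1$. Therefore
\[
z-u_0\tau_1-v_0=-2iL\bar w\,(1+o(1)).
\]
This does not vanish for small $w\ne0$ and has winding $-1$. Altogether,
\[
\nu_P=mC-\sum_{n\mid d\mid N}\frac{2N}d=mN\sigma_1(N)-2\sigma_1(N/n).\qedhere
\]
\end{proof}

At a large complex structure point, the coordinates $(u,v)$ do not converge. They run along a parabola in $\R^2/\Z^2$, and we need the winding of a theta function along such a path. Let $B_1(x)=\{x\}-\frac12$ and $B_2(x)=\{x\}^2-\{x\}+\frac16$. For real $U,V$ consider the Siegel function
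\[
g(\tau,U,V)=e\bigl(\tfrac12U(U\tau+V)\bigr)\,\frac{\vartheta(\tau,U\tau+V)}{\eta(\tau)}.
\]

\begin{lemma}\label{lem:winding}
Let $(\tau,U,V)$ be a $C^1$ path with $\im\tau\ge T\ge1$ and $U$ strictly decreasing. Assume that $V\notin\Z$ whenever $U\in\Z$, and that $U$ has distance at least $\delta>0$ from $\Z$ at both endpoints. Then the winding of $g$ is
\begin{multline*}
\frac12\int d\bigl(B_2(U)\re\tau\bigr)+\int B_1(U)\,dV+\frac12\int(V\,dU-U\,dV)\\
+\sum_{U\in\Z}B_1(V)+O_\delta(e^{-2\pi\delta T}),
\end{multline*}
where the sum is over the points of the path at which $U$ is an integer.
\end{lemma}

\begin{proof}
Let $l<U<l+1$ with $l\in\Z$. In \eqref{triple}, rewrite each factor $1-w$ with $|w|>1$ as $-w(1-w^{-1})$. Up to a constant depending on $l$, we find
\[
\frac{\arg g}{2\pi}=\frac12B_2(U)\re\tau+\Bigl(\frac U2-l-\frac12\Bigr)V+\frac E{2\pi}.
\]
Here $E$ is the sum of the principal arguments of the factors
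\[
1-e\bigl((U+j)\tau+V\bigr)\ \ (j\ge-l),\qquad 1-e\bigl((j-U)\tau-V\bigr)\ \ (j>l).
\]
The first two terms give the three integrals. At the endpoints, $E=O_\delta(e^{-2\pi\delta T})$. When $U$ decreases through an integer, the factor $1-e(V)$ in $E$ is replaced by $1-e(-V)$. Their principal arguments are $\pi B_1(V)$ and $-\pi B_1(V)$. So $E$ jumps by $-2\pi B_1(V)$. The total change of $E$ on the open pieces of the path is the difference of its endpoint values minus the sum of its jumps, which gives the remaining terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lcs}]
Write $t=x+iy$. We integrate over $x_0\le x\le x_0+1$ with $x_0=\frac1{2N}$, and let $y\to\infty$.

We first compute $\Omega$ for $\calF_0=0$. The numbers $a$, $b$ and $\re\xi$ only add real constants to $\tau_1$, $z$ and $\tau_2$, so for the moment we take them to be zero. Put $\xi'=\im\xi$ and $D=\frac43\kappa y^3+\xi'$. At $x=0$ we have
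\[
K=\begin{pmatrix}-i\kappa y&-\frac12\kappa y^2\\[2pt]-\frac12\kappa y^2&i(\frac13\kappa y^3+\xi')\end{pmatrix},\qquad \bar X^tJ\bar X=D.
\]
Lemma~\ref{lem:period} gives $\Omega=\left(\begin{smallmatrix}iy_1&\rho\\\rho&iy_2\end{smallmatrix}\right)$, where
\[
y_1\sim\frac{\kappa y}2,\qquad y_2\sim\frac{\kappa y^3}6,\qquad\rho=\frac{3\kappa\xi'y^2}{2D}\sim\frac{9\xi'}{8y}.
\]
The translation $t\mapsto t+x$ acts on $\Pi=(A_1,A_2,X_1,X_2)$ by the real symplectic map which fixes $X_2$ and sends
\begin{gather*}
X_1\mapsto X_1+xX_2,\qquad A_1\mapsto A_1-\kappa xX_1-\tfrac12\kappa x^2X_2,\\
A_2\mapsto A_2-xA_1+\tfrac12\kappa x^2X_1+\tfrac16\kappa x^3X_2.
\end{gather*}
We apply this map to $W$ and restore the real constants. The result is
\begin{align*}
\tau_1&=a-\kappa x+iy_1,\\
z&=b+\tfrac12\kappa x^2+\rho-ixy_1,\\
\tau_2&=\re\xi-\tfrac13\kappa x^3-2x\rho+i(y_2+x^2y_1).
\end{align*}
With $f(x)=-\frac12\kappa x^2+ax+b$, this means
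\begin{equation}\label{path}
\begin{gathered}
u=-x,\qquad v=f(x)+\rho,\qquad\re\tau_1=f'(x),\\
\re(\tau_2-uz)=\re\xi+\tfrac16\kappa x^3+bx-x\rho.
\end{gathered}
\end{equation}
For general $\calF_0$, Lemma~\ref{lem:period} shows that these formulas and their $x$-derivatives hold with errors $O(e^{-\pi y})$.

By \eqref{omega0}, the integral of $\omega_0$ is $O(1/y)$. Since $y_2/y_1\to\infty$, Lemma~\ref{lem:approx} allows us to replace $\Psi$ by
\[
\Psi^0=\eta(\tau_1)^{2k}\prod_{d\mid N}\Phi_d^{N/d},\qquad\Phi_d=e\bigl(d^2(\tau_2-uz)\bigr)\,g(\tau_1,U,V)^2,
\]
where $U=d\cdot u$ and $V=d\cdot v$. The winding of $\eta(\tau_1)^{2k}$ tends to $-k\kappa/12$.

Fix $d\mid N$. The function $U$ is strictly decreasing in $x$. It is an integer exactly at $d$ points $x=j/d+O(e^{-\pi y})$, $1\le j\le d$. At such a point
\[
V=d\cdot f(j/d)+d\cdot\rho+O(e^{-\pi y}).
\]
Since $\xi'\ne0$, the term $\rho$ dominates the error, and it tends to $0$ with the sign of $\xi'$. Hence $V\notin\Z$ for large $y$. This proves that there are no zeros near $P$. It also shows that $B_1(V)\to\psi_P(d\cdot f(j/d))$. So the sum in Lemma~\ref{lem:winding} tends to $S_P(d)$.

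It remains to see that the other contributions to the winding of $\Phi_d$ vanish in the limit. There we have $dV=-f'(x)\,dU$ and $dB_2(U)=2B_1(U)\,dU$. The first two integrals of Lemma~\ref{lem:winding} therefore add up to
\[
\frac12\int B_2(U)\,d\re\tau_1=-\frac\kappa2\int_{x_0}^{x_0+1}B_2(-d\cdot x)\,dx=0.
\]
Twice the third integral tends to
\[
d^2\int_{x_0}^{x_0+1}\bigl(xf'(x)-f(x)\bigr)\,dx=-d^2\int_{x_0}^{x_0+1}\bigl(\tfrac12\kappa x^2+b\bigr)\,dx.
\]
By \eqref{path}, this cancels the limit of the winding of $e(d^2(\tau_2-uz))$. Thus the winding of $\Phi_d$ tends to $2S_P(d)$, and the proposition follows.
\end{proof}

\section{The Mirror Quintic}\label{sec:ex}

We recall the data of the mirror quintic from \cite{CDGP}, in the normalization of \cite{BKSZ}. The base is the $s$-line with cusps at $0$ and $1$ and an orbifold point of order $5$ at $\infty$. The cusp $0$ is a large complex structure point with
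\[
\kappa=5,\qquad a=\frac12,\qquad b=\frac{25}{12},\qquad\xi=-\frac{200\,\zeta(3)}{(2\pi i)^3}.
\]
So $\im\xi<0$, and $S_P$ is the sum \eqref{Squintic}. The cusp $1$ is a conifold point with $m=1$. In the basis used at $0$, its vanishing period is $\partial_2\calF$. The bundles $V^{3,0}$ and $V^{2,1}$ have parabolic degrees $\frac15$ and $\frac25$ by \cite[section 6]{EKMZ}. Hence $\chi=\frac15$.

\begin{proof}[Proof of Theorem~\ref{thm:quintic}]
The formula is Theorem~\ref{MAIN}, since $10\chi+\frac56\kappa=\frac{37}6$. We verify the assertions made about $n$. Put
\[
\gamma(x)=\frac{\Gamma(5x+1)}{5^{5x}\,\Gamma(x+1)^5},\qquad\varpi_r=\sum_{j\ge0}\gamma^{(r)}(j).
\]
The periods are obtained by differentiating $\sum_j\gamma(j+x)s^{j+x}$ at $x=0$. Comparing with the prepotential as $s\to0$, we see that in the basis used at $0$ their values at $s=1$ are
\[
X_2=\varpi_0,\qquad X_1=\frac{\varpi_1}{2\pi i},\qquad\partial_1\calF=\frac{X_1}2+\frac{5\varpi_2}{8\pi^2}.
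\]
The period dual to the vanishing period is $X_2$. So $n$ is the order of $X_2$ modulo $\Z X_1+\Z\,\partial_1\calF$.

By Gauss' multiplication formula, $\gamma(x)$ is a positive multiple of $\prod_{r=1}^4\Gamma(x+\frac r5)/\Gamma(x+1)$. It is therefore strictly decreasing and logarithmically convex. In particular $X_1$ is nonzero and purely imaginary. It follows that $n$ is the least positive integer in $R\Z$, where
\[
R=\frac{5\varpi_2}{4\pi^2\varpi_0}.
\]
Thus $n=\infty$ unless $R$ is rational. Logarithmic convexity gives $\varpi_2\ge\gamma'(0)^2=(5\log5)^2>64$. Moreover $\gamma(j)\le\bigl((\frac12)_j/j!\bigr)^4\le(2j+1)^{-2}$, so that $\varpi_0\le\pi^2/8$. Hence $n\ge R>640/\pi^4>6$.
\end{proof}

We do not know how to prove that $R$ is irrational.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
We have $S(1)=-\frac5{12}$. The summand in \eqref{Squintic} depends only on $j$ modulo $d$. For $d=p$ we may therefore replace $j$ by $2j$, and we find
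\[
S(p)=\sum_{j\ (p)}\psi\Bigl(-\frac{10j^2}p+\frac p{12}\Bigr)=\psi\Bigl(\frac{p^2}{12}\Bigr)+\leg{-10}pT,
\]
where $T=\sum_{r\ (p)}\leg rp\psi(\frac rp+\frac p{12})$. Here $\psi(p^2/12)=-\frac5{12}$. Theorem~\ref{thm:quintic} now gives
\[
I(p)=\frac{37p^3-6p^2-p+42}6-2\leg{-10}pT.
\]
So we have to show that $T=-\mathbf h(p)/4$. By the Fourier series of $\psi$ and the evaluation of the quadratic Gauss sum,
\[
T=-\frac{\sqrt p}\pi\sum_{l\ge1}\frac1l\leg lp\cdot\begin{cases}\sin(\pi lp/6),&p\equiv1\ (4),\\\cos(\pi lp/6),&p\equiv3\ (4).\end{cases}
\]
Let $\varepsilon_D$ be the character of the fundamental discriminant $D$, extended by zero to non-integers. In particular $\varepsilon_1$ is the characteristic function of $\Z$. Then
\begin{align*}
\sin\tfrac{\pi l}6&=\tfrac12\varepsilon_{-4}(l)+\tfrac32\varepsilon_{-4}(\tfrac l3)+\tfrac{\sqrt3}2\varepsilon_{-3}(\tfrac l2)+\sqrt3\,\varepsilon_{-3}(\tfrac l4),\\
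\cos\tfrac{\pi l}6&=\tfrac{\sqrt3}2\varepsilon_{12}(l)+\tfrac12\varepsilon_1(\tfrac l2)-\varepsilon_1(\tfrac l4)-\tfrac32\varepsilon_1(\tfrac l6)+3\varepsilon_1(\tfrac l{12}).
\end{align*}
Inserting these identities and Dirichlet's formula $L(1,\varepsilon_D)=\pi h(D)/\sqrt{|D|}$ for $D<-4$, we obtain $T=-\mathbf h(p)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notmod}]
Suppose the contrary, and let $\mathcal P$ be the set of primes $p\equiv-1\pmod{120M}$. For large $p\in\mathcal P$, Theorem~\ref{thm:prime} says that $I(p)$ is a polynomial in $p$ minus $\frac12h(-12p)$. Quasimodular forms are sums of derivatives of modular forms and of $E_2$. Decomposing into eigenforms, we get for large $p\in\mathcal P$ a finite sum
\[
h(-12p)=\sum_{r\in\frac12\Z,\ r\ge0}p^r\,b_r(p).
\]
Each $b_r$ is a constant plus a linear combination of normalized Hecke eigenvalues of cuspidal newforms, and the constant is zero for $r\notin\Z$. The $b_r$ are bounded by the theorems of Deligne and Deligne--Serre.

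Multiply $b_r$ by the characteristic function of $\mathcal P$. The product is a linear combination of Dirichlet characters and of eigenvalues of twisted newforms. By Rankin--Selberg theory, distinct functions of this kind are orthonormal for the Dirichlet density on the primes. So on $\mathcal P$, either $b_r$ vanishes for all large $p$, or it has positive mean square. Let $r$ be the largest index of the second kind.

Since $h(-12p)$ tends to infinity, $r$ exists and $r\ge\frac12$. Since $h(-12p)\ll\sqrt p\log p$, we cannot have $r>\frac12$. Thus $b_{1/2}(p)=h(-12p)/\sqrt p+o(1)$. This function is bounded and asymptotically nonnegative on $\mathcal P$. It has mean zero, because it involves only cusp forms. Its mean square is then zero as well, a contradiction.
\end{proof}

\section{Extensions}

\subsection{Primitive fluxes}

Let $I^*(N)$ be the part of the index coming from saturated lattices $\Lambda$. Since $D_\Lambda$ depends only on $\Lambda_\Q$, we have $I(N)=\sum_{d\mid N}\sigma_1(N/d)I^*(d)$. Put $J_2(N)=N^2\prod_{p\mid N}(1-p^{-2})$.

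\begin{theorem}
For the mirror quintic,
\[
I^*(N)=\Bigl(\frac{37}6N-1\Bigr)J_2(N)-2\sum_{d\mid N}\mu(N/d)S(d)+2\delta_{N,n}.
\]
In particular, every $N\ge1$ is the tadpole of a vacuum whose flux lattice is saturated.
\end{theorem}

\begin{proof}
Divide the Dirichlet series of the formula in Theorem~\ref{thm:quintic} by $\zeta(s)\zeta(s-1)$. For the second claim, the term involving $S$ is at most $N\prod_{p\mid N}(1+p^{-1})\le J_2(N)$ in absolute value. So $I^*(N)>0$.
\end{proof}

The order $n$ thus affects at most one of the numbers $I^*(N)$.

\subsection{Other families}

Theorem~\ref{MAIN} applies in the same way to the mirrors of the hypersurfaces of degrees $6$, $8$ and $10$ in weighted projective space. Each has one cusp of either kind, with $m=1$ and $\im\xi<0$. By \cite{BKSZ,EKMZ}, the remaining data are as follows.
\[
\begin{array}{c|cccc|c}
\text{degree}&\kappa&a&24b&\chi&10\chi+\frac56\kappa\\\hline
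6&3&1/2&42&1/6&25/6\\
8&2&0&44&1/4&25/6\\
10&1&1/2&34&1/5&17/6
\end{array}
\]

The identity $I(N)=k\chi-\sum_P\nu_P$ holds for any one-parameter family whose vacua of tadpole $N$ form a compact set. We have not evaluated $\nu_P$ at other kinds of cusps, such as those where the logarithm of the monodromy has rank two. For $h^{2,1}>1$ the cycles $Z(N)$ are no longer divisors, and our argument does not apply as it stands.

\end{document}
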